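\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eb}{{\bar\eth}}
\newcommand{\bph}{{\bar\phi}}
\newcommand{\mb}{{\bar m}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Wc}{{\mathcal W}}
\begin{document}

\begin{center}
{\Large\bf On Newman-Penrose constants of algebraically special electrovacuum spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two theorems on the sixteen Newman-Penrose constants of the Einstein-Maxwell field are proven. The first allows radiation and needs no symmetry. All the constants vanish if, to two orders in $1/r$ at a single cut of null infinity, the Weyl tensor has a double principal null direction which is transverse to null infinity and aligned with the Maxwell field. The second concerns stationary spacetimes and needs no alignment. It gives a decay condition on $I^3-27J^2$ which is necessary and sufficient for the ten gravitational constants to vanish, and shows that decay like $r^{-31}$ makes all sixteen vanish. For non-zero mass, decay to all orders singles out the Kerr-Newman solution.
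\end{abstract}

PACS number : 04.20.-q, 04.20.Ha, 04.40.Nr

Keywords : Newman-Penrose constants, algebraically special condition, radiative spacetimes, Kerr-Newman solution.

\section{Introduction}

An asymptotically flat vacuum spacetime has ten real quantities which are conserved along null infinity even in the presence of radiation \cite{NP68}. These are the Newman-Penrose (N-P) constants. In Einstein-Maxwell theory they acquire electromagnetic terms and are joined by six more \cite{ENP}. In stationary spacetimes they are quadratic in the multipole moments \cite{NP68,ENP,Ba09}, and they have been studied for several exact solutions \cite{LK00,Gong}. Their relation to the Petrov type is an old question. A spacetime is algebraically special when $\Dc=I^3-27J^2$ vanishes, where
\begin{align*}
I&=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2,\\
J&=\Psi_0\Psi_2\Psi_4+2\Psi_1\Psi_2\Psi_3-\Psi_2^3-\Psi_0\Psi_3^2-\Psi_1^2\Psi_4 .
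\end{align*}
This condition was once expected to make the constants vanish, until Kinnersley and Walker noted that the C-metric is a counterexample \cite{KW}. Wu and Shang proved the expected statement for stationary vacuum spacetimes \cite{WS}. They needed only the leading order of $\Dc=0$, an asymptotically algebraically special condition (AASC). Zhang, Wu and Gao stated the same theorem for stationary electrovacuum spacetimes \cite{ZWG}. They also asked what singles out the Kerr-Newman solution in this class, and suggested that the Maxwell field would have to be restricted.

Our first result removes stationarity. In vacuum, the old conjecture holds whenever the repeated principal direction is smooth and transverse to null infinity on one cut. With an aligned Maxwell field the same is true of all sixteen constants. Our second result keeps stationarity and assumes no alignment. It gives the theorem of \cite{ZWG} in a corrected form together with its converse, extends it to the electromagnetic constants, and answers the question about the Kerr-Newman solution.

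The characterizations of that solution by Lind \cite{Lind}, Wong \cite{Wong}, and Chen and Wu \cite{CW} all assume that the Maxwell field is aligned with the Weyl tensor. This is a real assumption, since non-aligned type D solutions exist \cite{OP}. Wu and Bai recovered the Kerr metric from the Petrov type alone, assuming vacuum, axial symmetry and type D \cite{WB}. We share their idea of fixing the multipoles order by order, but make none of these three assumptions.

We differ from \cite{ZWG} in two definitions. First, we use the constants of \cite{ENP}. The vacuum integral used in \cite{ZWG} is not conserved when a Maxwell field is present, and we shall see that it is non-zero for a charged rotating Kerr-Newman solution. Second, the AASC is written there as $\Dc=O(r^{-22})$, which holds in every stationary electrovacuum spacetime. The condition actually used in \cite{WS} is $\Dc=O(r^{-23})$.

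Section 2 treats radiative spacetimes and section 3 treats stationary ones. Section 4 contains some concluding remarks.

\section{The Newman-Penrose constants of radiative asymptotically algebraically special space-times}

We call a spacetime asymptotically flat if it has Bondi coordinates $(u,r,x^A)$, with $x^A$ covering the whole sphere, in which the fields have the standard termwise differentiable expansions in $1/r$ \cite{NU,PR}. We use the Newman-Unti tetrad, with $l=\partial_r$, $\kappa=\pi=\epsilon=0$, $\rho=\bar\rho$ and $\tau=\bar\alpha+\beta$. Then
\[
\Psi_n=\Psi_n^0r^{n-5}+\Psi_n^1r^{n-6}+\cdots,\qquad
\phi_n=\phi_n^0r^{n-3}+\phi_n^1r^{n-4}+\cdots .
\]
The Maxwell field is scaled so that $\Phi_{ij}=\phi_i\bph_j$. On harmonics of degree $j$ and spin weight $s$,
\begin{equation}
\eth\eb=-\tfrac12(j+s)(j-s+1).\label{eig}
\end{equation}
A smooth function $U$ of spin weight $s+1$ contains no harmonic of degree $s$. Hence
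\begin{equation}
\int{}_s\bar Y_{s,m}\,\eb U\,dS=0.\label{div}
\end{equation}

Let $F$ be the degree 1 part of $\phi_0^1$. Define $\Gamma$ and $\Lambda$, of spin weights 2 and 1, by $\phi_0^1=F+\eb\Gamma$ and $\bph_1^0={\rm const}+\eb\Lambda$. The N-P constants are \cite{ENP}
\begin{equation}
F_m=\int{}_1\bar Y_{1,m}\,\phi_0^1\,dS,\qquad
G_m=\int{}_2\bar Y_{2,m}\left(\Psi_0^1+4\bph_1^0\Gamma-4F\Lambda\right)dS.\label{def}
\end{equation}
They are independent of $u$ by (\ref{div}) and the evolution equations
\begin{gather*}
\dot\phi_1^0=\eth\phi_2^0,\qquad \dot\phi_0^1=-\eb(\eth\phi_0^0+2\sigma^0\phi_1^0),\\
\dot\Psi_0^1=-\eb(\eth\Psi_0^0+4\sigma^0\Psi_1^0)+4\bph_1^0(\eth\phi_0^0+2\sigma^0\phi_1^0)+4\phi_0^1\bph_2^0 .
\end{gather*}

Fix a cut $S$, given by $u=u_0$. A field of null directions which extends smoothly to $S$, and is transverse to null infinity there, is represented by a spinor $o^A+c\,\iota^A$ with
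\[
c=\frac Lr+\frac{L_1}{r^2}+O(r^{-3}).
\]
Here $L$ and $L_1$ are smooth and have spin weight 1. This description is familiar from the theory of shear-free congruences \cite{ANK}. Let a hat denote components in the dyad $(o^A+c\,\iota^A,\iota^A)$. We say that the spacetime is {\em asymptotically algebraically special on $S$} if, for some such $c$,
\begin{equation}
\hat\Psi_0=O(r^{-7}),\qquad\hat\Psi_1=O(r^{-6}),\qquad\hat\phi_0=O(r^{-5})\qquad\mbox{at }u=u_0.\label{aasc}
\end{equation}
These rates are two orders faster than peeling.

\begin{theorem}
Let an asymptotically flat electrovacuum space-time be asymptotically algebraically special on one cut $S$. If the Maxwell field is not zero, assume also one of the following:
\begin{itemize}
\item[(i)] $\lim r^3\hat\Psi_2\ne0$ on a dense subset of $S$;
\item[(ii)] $o^A+c\,\iota^A$ is tangent to a shear-free geodesic congruence.
\end{itemize}
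Then all the N-P constants $F_m$ and $G_m$ vanish.
\end{theorem}

The theorem covers every asymptotically flat algebraically special vacuum metric, twisting or not, whose repeated direction is smooth and transverse on one cut. It also covers the aligned, shear-free, geodesic electrovacuum metrics with this property. The regular Robinson-Trautman metrics and the Kerr-Newman metric are examples.

\medskip\noindent{\em Proof of Theorem 1.} The first subleading terms of the radial Maxwell and Bianchi equations are \cite{ENP,LK00}
\begin{equation}
\phi^1_{n+1}=-\eb\phi^0_n,\qquad \Psi^1_{n+1}=-\eb\Psi^0_n+(3-n)\phi_n^0\bph_1^0,\label{rad}
\end{equation}
with $n=0,1$ and $n=0,\dots,3$ respectively. Introduce the polynomials
\begin{gather*}
P_i(z)=\sum_{n=0}^4\binom4n\Psi^i_nz^n,\qquad p_i(z)=\sum_{n=0}^2\binom2n\phi^i_nz^n\qquad(i=0,1),\\
W(z)=4z\Psi_0^0+6z^2\Psi_1^0+4z^3\Psi_2^0+z^4\Psi_3^0,\qquad V(z)=2z\phi_0^0+z^2\phi_1^0 .
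\end{gather*}
They satisfy
\begin{equation}
W'=4P_0-zP_0',\qquad V'=2p_0-zp_0'.\label{WV}
\end{equation}
With $\eb$ acting on the coefficients, Eqs.~(\ref{rad}) become
\begin{equation}
p_1=\phi_0^1-\eb V,\qquad P_1=\Psi_0^1-\eb W+4\bph_1^0(V+zp_0).\label{P1}
\end{equation}
The hatted components are
\begin{align*}
r^5\hat\Psi_0&=P_0(L)+[P_1(L)+L_1P_0'(L)]/r+O(r^{-2}),\\
4r^4\hat\Psi_1&=P_0'(L)+[P_1'(L)+L_1P_0''(L)]/r+O(r^{-2}),\\
r^3\hat\phi_0&=p_0(L)+[p_1(L)+L_1p_0'(L)]/r+O(r^{-2}),
\end{align*}
and (\ref{aasc}) says that the six displayed coefficients vanish.

Since $L$ is a repeated root of $P_0$, Eq.~(\ref{WV}) gives $W'(L)=0$. By the chain rule, $(\eb W)(L)=\eb[W(L)]$. The conditions $P_1(L)=p_0(L)=0$ therefore give
\begin{equation}
\Psi_0^1+4\bph_1^0V(L)=\eb[W(L)].\label{key}
\end{equation}
The function $W(L)$ is smooth and has spin weight 3. In vacuum, Eqs.~(\ref{div}) and (\ref{key}) already prove the theorem.

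For the Maxwell field we have $V'(L)=-Lp_0'(L)$, and the same calculation gives
\begin{equation}
\phi_0^1=\eb[V(L)]-p_0'(L)\,(L_1-L\eb L).\label{key2}
\end{equation}
We show that $L_1=L\eb L$ in each of the two cases.

(i) Eqs.~(\ref{WV}) and (\ref{P1}) give $P_1'=-\eb W'+12\bph_1^0p_0$. Applying $\eb$ to $W'(L)=0$ gives $(\eb W')(L)=-W''(L)\eb L=LP_0''(L)\eb L$. Hence
\[
0=P_1'(L)+L_1P_0''(L)=P_0''(L)\,(L_1-L\eb L).
\]
The factor $P_0''(L)=12\lim r^3\hat\Psi_2$ is non-zero on a dense set, and the claim follows by continuity.

(ii) The transformation law of the spin coefficients gives
\[
0=\hat\kappa-\bar c\,\hat\sigma=c\rho+2c^2\alpha+c^3\lambda-Dc-c\,\bar\delta c
=\frac{L_1-L\eb L}{r^3}+O(r^{-4}),
\]
where we used $\rho=-1/r+O(r^{-3})$ and $\lambda=O(r^{-1})$.

In both cases $\phi_0^1=\eb[V(L)]$. Thus $F_m=0$, $F=0$ and $\Gamma=V(L)$. The expression in parentheses in (\ref{def}) is now the left side of (\ref{key}), so $G_m=0$. \hfill$\Box$

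\medskip\noindent Remark 1. In vacuum the hypothesis can be read off from $\Dc$, which is $O(r^{-18})$ in general. Suppose that at each point of $S$ the quartic $P_0$ is of type II, with a finite double root $L$. The derivative of the discriminant at $P_0$ in the direction $P_1$ is then a non-zero multiple of $P_1(L)$. Also $L_1$ can be chosen so that $\hat\Psi_1=O(r^{-6})$. So (\ref{aasc}) is equivalent to $\Dc=O(r^{-20})$ at $u=u_0$.

\medskip\noindent Remark 2. The proof shows how a counterexample to the old conjecture must arise. Let the repeated direction of a vacuum metric be smooth, but tangent to null infinity on a closed subset of $S$. Eq.~(\ref{key}) holds off this set. For any smooth $\psi$ equal to 1 near the set,
\[
G_m=\int{}_2\bar Y_{2,m}\left(\psi\Psi_0^1+W(L)\,\eb\psi\right)dS .
\]
The constants thus come entirely from the points of tangency. For the type D boost-rotation symmetric fields of \cite{LK00}, which include the C-metric, $G_0\ne0$. There $\Psi_3^0$ and $\Psi_4^0$ vanish on the axis, so such points are indeed present.

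\section{The Newman-Penrose constants of stationary electrovacuum space-times without alignment}

Now let the metric and the Maxwell field be invariant under a Killing vector $t^a$ which tends to a unit time translation. As usual \cite{NP68,WS}, we take $t=\partial_u$ and $\sigma^0=0$. Then $\Psi_4^0=\Psi_3^0=\phi_2^0=0$ and $\Psi_2^0=-M$, where $M$ is the mass.

\begin{theorem}
Consider an asymptotically flat stationary electrovacuum space-time. Put $N_0=22$ if $M\ne0$ and $N_0=24$ if $M=0$. Then $\Dc=O(r^{-N_0})$, and the following hold.
\begin{itemize}
\item[(a)] All the $G_m$ vanish if and only if $\Dc=O(r^{-N_0-1})$.
\item[(b)] If $\Dc=O(r^{-31})$, then all the $F_m$ and $G_m$ vanish.
\item[(c)] If $M\ne0$ and $\Dc$ decays faster than every power of $1/r$, then the space-time is isometric near infinity to a Kerr-Newman space-time.
\end{itemize}
\end{theorem}

In particular, Kerr-Newman is the only algebraically special solution with $M\ne0$ in this class. Its parameters are unrestricted here, and magnetic charge is allowed. For (c) we prove that the whole asymptotic series is that of Kerr-Newman. The isometry then follows from Simon's theorem \cite{Simon} that a stationary asymptotically flat electrovacuum solution of non-zero mass is determined near infinity by its gravitational and electromagnetic multipole moments.

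\medskip\noindent{\em Proof of Theorem 2.}

\smallskip\noindent{\em 1) The values of the constants.} These go back to \cite{NP68,ENP}. We derive them because the electromagnetic terms matter. With $X=D\phi_0$ and $Y=(\delta-2\beta)\phi_0+2\sigma\phi_1$, four of the field equations are
\begin{align*}
D\phi_1-(\bar\delta-2\alpha)\phi_0&=2\rho\phi_1,\\
D\Psi_1-(\bar\delta-4\alpha)\Psi_0&=4\rho\Psi_1+\bph_1X-\bph_0Y,\\
D'\phi_0-(\delta-2\tau)\phi_1&=(2\gamma-\mu)\phi_0+\sigma\phi_2,\\
D'\Psi_0-(\delta-2\beta-4\tau)\Psi_1&=(4\gamma-\mu)\Psi_0+3\sigma\Psi_2+\bph_1Y-\bph_2X .
\end{align*}
We insert the standard expansions
\begin{gather*}
D'=\partial_u-\left(\frac12+\frac{\Psi_2^0}r+\cdots\right)\partial_r+O(r^{-3})\partial_A,\\
\delta=\frac{\delta_0}r-\left(\frac{\Psi_1^0}{2r^2}+\cdots\right)\partial_r+O(r^{-4})\partial_A,\\
\rho=-\frac1r+O(r^{-5}),\qquad \alpha=\frac{\alpha^0}r+O(r^{-4}),\qquad \sigma=-\frac{\Psi_0^0}{2r^4}+\cdots,\\
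\tau=\bar\alpha+\beta=-\frac{\Psi_1^0}{2r^3}+\cdots,\quad
\mu=-\frac1{2r}-\frac{\Psi_2^0}{r^2}+\cdots,\quad\gamma=-\frac{\Psi_2^0}{2r^2}+\cdots .
\end{gather*}
The lowest orders give $\eth\phi_1^0=\eth\Psi_1^0=0$, $(\eth\eb+1)\phi_0^0=0$ and $(\eth\eb+2)\Psi_0^0=0$. So $\phi_1^0$ is constant, $\phi_0^0$ and $\Psi_1^0$ have degree 1, and $\Psi_0^0$ has degree 2. The radial equations then give $\phi_2=-\eb\phi_1^1/(2r^3)+\cdots$ and
\[
2\phi_1^2=-\eb\phi_0^1,\qquad 2\Psi_1^2=-\eb\Psi_0^1+4\bph_1^0\phi_0^1+3\bph_1^1\phi_0^0 .
\]
The two $D'$ equations, at orders $r^{-5}$ and $r^{-7}$, are
\begin{align*}
\tfrac32\phi_0^1-\eth\phi_1^2&=2\Psi_1^0\phi_1^0-3\Psi_2^0\phi_0^0,\\
\tfrac52\Psi_0^1-\eth\Psi_1^2&=5(\Psi_1^0)^2-\tfrac{15}2\Psi_0^0\Psi_2^0+\bph_1^0\eth\phi_0^1-\tfrac32\phi_0^0\eth\bph_1^1 .
\end{align*}
Therefore
\begin{align*}
(\eth\eb+3)\phi_0^1&=4\Psi_1^0\phi_1^0-6\Psi_2^0\phi_0^0,\\
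(\eth\eb+5)\Psi_0^1&=10(\Psi_1^0)^2-15\Psi_0^0\Psi_2^0+6\bph_1^0\,\eth\eb\Gamma .
\end{align*}
Here $\Lambda=0$. Writing $G=\sum G_m\,{}_2Y_{2,m}$ and using (\ref{eig}), we obtain
\begin{equation}
F=2\Psi_1^0\phi_1^0-3\Psi_2^0\phi_0^0,\qquad G=\tfrac53\left[2(\Psi_1^0)^2-3\Psi_0^0\Psi_2^0\right].\label{FG}
\end{equation}

\smallskip\noindent{\em 2) The Weyl tensor in terms of potentials.} Let $f=t^at_a$, and let $f^{-1}h$ be the positive metric on the space of orbits of $t^a$. From now on $\nabla$ and $R_{ij}$ refer to $h$. The Ernst potentials $\Ec,\Phi$ satisfy $f={\rm Re}\,\Ec+|\Phi|^2$. Put $\Ec=(1-\xi)/(1+\xi)$ and $\Phi=\chi/(1+\xi)$. The field equations are \cite{Ernst,ES}
\begin{gather}
\Delta\xi=-2A\cdot\nabla\xi,\qquad\Delta\chi=-2A\cdot\nabla\chi,\qquad
A=\frac{\bar\xi\nabla\xi-\bar\chi\nabla\chi}{1-\xi\bar\xi+\chi\bar\chi},\label{ernst}\\
R_{ij}=2\nabla_{(i}\xi\nabla_{j)}\bar\xi-2\nabla_{(i}\chi\nabla_{j)}\bar\chi+\cdots.\label{ric}
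\end{gather}
The omitted terms contain two derivatives and are at least quartic in the potentials. Take Cartesian coordinates $x$ with radius $r-M$, and call this radius $r$ again. By the tetrad above, $h_{ij}=\delta_{ij}+O(r^{-2})$, $\xi=M/r+\cdots$ and $\chi=q/r+\cdots$, with full expansions in $1/r$. Here $q$ is the complex charge.

The Killing congruence has no shear or expansion. Its acceleration and vorticity are the real and imaginary parts of $v=(d\Ec+2\bar\Phi\,d\Phi)/(2f)$. By the Ricci identities \cite{EvE}, the electric and magnetic parts of the Weyl tensor combine into the symmetric trace-free (STF) part of
\[
\tilde\nabla v+v\otimes v-f^{-1}\nabla\Phi\otimes\nabla\bar\Phi,
\]
where $\tilde\nabla$ is the connection of $f^{-1}h$. Passing to $\nabla$ turns this into $(2f)^{-1}{\rm STF}[\nabla\nabla\Ec+2\bar\Phi\nabla\nabla\Phi+2f\,v\otimes v]$. Up to a factor with a non-zero limit at infinity, it equals
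\begin{equation}
T={\rm STF}\left[\nabla\nabla\xi-\varpi\nabla\nabla\chi-(a_1\nabla\xi+a_2\,p)\otimes p\right],\label{T}
\end{equation}
where
\[
\varpi=\frac{\bar\chi(1+\xi)}{1+\bar\xi+\chi\bar\chi},\qquad p=\nabla\xi-\varpi\nabla\chi,
\]
and $a_1,a_2$ are analytic functions of the potentials near zero. Take a frame $(e,m,\mb)$ with $e\cdot e=m\cdot\mb=1$ and all other products zero. Up to overall factors and a boost,
\begin{equation}
(\Psi_0,\dots,\Psi_4)=(T_{mm},T_{me},T_{ee},-2T_{\mb e},4T_{\mb\mb}),\quad(\phi_0,\phi_1)=(\nabla_m\Phi,\nabla_e\Phi).\label{comp}
\end{equation}
When $e$ is the projection of $l$, this tetrad differs from the Newman-Unti tetrad by a null rotation about $l$ of size $O(r^{-2})$. That does not affect the coefficients in (\ref{FG}).

\smallskip\noindent{\em 3) The multipole series.} Consider formal series of tensor fields in $x$. Suppose a term has Cartesian components homogeneous of degree $-n$ and lies in a spin $j$ representation of the rotation group. We say it has {\em order} $n$ and {\em weight} $n-j$. The same words apply to spin-weighted components. Let $\Wc^k$ stand for any series whose terms all have weight at least $k$. Then $\Wc^k\Wc^{k'}\subset\Wc^{k+k'}$ and $\partial\Wc^k\subset\Wc^{k+1}$. The following normal form is of the kind found by Simon and Beig \cite{SB,Simon}.

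\begin{lemma}
After a formal change of coordinates $x\to x+O(r^{-1})$,
\begin{equation}
h_{ij}=\delta_{ij}+\Wc^2,\qquad\xi=\xi_H+\Wc^3,\qquad\chi=\chi_H+\Wc^3.\label{nf}
\end{equation}
Here $\xi_H=\sum\xi_jr^{-j-1}$ and $\chi_H=\sum\chi_jr^{-j-1}$, with $\xi_j,\chi_j$ spherical harmonics of degree $j$. The series $\xi_H,\chi_H$ determine the series of $(h,\xi,\chi)$ up to a change of coordinates.
\end{lemma}

\noindent{\em Proof.} Suppose (\ref{nf}) holds below order $n$. By (\ref{ernst}), the flat Laplacians of the order $n$ terms of $\xi$ and $\chi$ are determined by lower orders and lie in $\Wc^5$. Each of these terms is therefore a harmonic of degree $n-1$ plus a determined term in $\Wc^3$.

By (\ref{ric}), the linearized Ricci tensor of the order $n$ term of $h$ is determined by lower orders and lies in $\Wc^4$. So the part of that term with $j>n-2$ is linearized Ricci flat, and hence linearized flat in three dimensions. It equals $\partial_{(i}U_{j)}$, where $U$ can be taken homogeneous of degree $1-n$ because $n\ge2$. A change of coordinates removes it.

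If two series of the form (\ref{nf}) have the same $\xi_H,\chi_H$, their first difference is likewise $\partial_{(i}U_{j)}$, now with $U\in\Wc^1$. Removing it preserves (\ref{nf}), $\xi_H$ and $\chi_H$. \hfill$\Box$

\medskip
To extract terms of lowest weight we evaluate on complex null vectors $\zeta$, a device used for multipoles in \cite{BH,Fr}. Let $\hat x=x/r$. A function $U$ of spin weight $s\ge0$ and degree at most $j$ equals $U_{i_1\dots i_j}m^{i_1}\cdots m^{i_s}\hat x^{i_{s+1}}\cdots\hat x^{i_j}$, up to harmonics of lower degree. Its {\em symbol} is $[U]=U_{i_1\dots i_j}\zeta^{i_1}\cdots\zeta^{i_j}$. The symbol depends only on the STF part of the coefficients, so it vanishes identically exactly when $U$ has no part of degree $j$. Symbols multiply. Since $\eth\hat x=m$ and $\eth m=0$, we have $[\eth U]=(j-s)[U]$. A product of non-zero symbols is non-zero, because the null cone is irreducible.

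\smallskip\noindent{\em 4) The case $M=0$.} Write $\xi_1=d\cdot\hat x$. At order $r^{-4}$ the components of $T$ in the radial frame are
\[
T_{mm}=T_{\mb\mb}=0,\quad T_{me}=-3\eth\xi_1,\quad T_{\mb e}=-3\eb\xi_1,\quad T_{ee}=6\xi_1-2|q|^2 .
\]
So $\Dc=O(r^{-24})$. Using $2\eth\xi_1\eb\xi_1=d\cdot d-\xi_1^2$, its leading coefficient is a non-zero multiple of
\[
(d\cdot d-\xi_1^2)^2\left[(3\xi_1-|q|^2)^2+4(d\cdot d-\xi_1^2)\right].
\]
This is a polynomial of degree six in $\xi_1$. It vanishes on the sphere exactly when $d=0$, that is, when $\Psi_1^0=0$. By (\ref{FG}) this is equivalent to $G=0$, and it implies $F=0$. This proves (a) and (b) for $M=0$.

\smallskip\noindent{\em 5) Part (a) for $M\ne0$.} Write $\xi_1=Mz\cdot\hat x$, so that $z$ is the complex centre of mass \cite{ANK}. Substitute $x\to x+z$ in every series and re-expand. This preserves the field equations, the form (\ref{nf}), and the order and leading term of each series. Afterwards $\xi_1=0$. From now on $\bar\xi,\bar\chi$ denote the translates of the conjugate series. Choose $e=\hat x+O(r^{-2})$ parallel to $\nabla\xi$, and complete it by orthonormalizing the flat $m,\mb$. Then $T_{ee}=2M/r^3+\cdots$, and the other four components in (\ref{comp}) are $O(r^{-5})$.

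Regard these four components as small compared with $T_{ee}$. The Weyl quartic then has a unique small critical point, with critical value
\begin{equation}
Z=T_{mm}-\frac{2T_{me}^2}{3T_{ee}}+O\!\left(\frac{T_{me}^3}{T_{ee}^2}\right).\label{Z}
\end{equation}
The ratio $Z/T_{ee}$ is analytic in the four small ratios. Define $\tilde Z$ by exchanging $m$ and $\mb$. The discriminant vanishes on the transversal hypersurfaces $Z=0$ and $\tilde Z=0$, and its lowest term is $81\Psi_2^4\Psi_0\Psi_4$. Hence
\begin{equation}
\Dc=C\,r^{-12}Z\tilde Z\left(1+O(r^{-1})\right),\qquad C\ne0.\label{fac}
\end{equation}
The leading order of this factorization appears, for vacuum, in \cite{WS}. All coefficients are analytic on the sphere, so the order of a product is the sum of the orders.

Modulo $\Wc^4$, the tensor $T$ is the flat Hessian of $\xi_H$. If $j\ge2$ and $\xi_1=\dots=\xi_{j-1}=0$, it follows that
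\begin{equation}
Z=\frac{\eth^2\xi_j}{r^{j+3}}+O(r^{-j-4})+\Wc^4,\label{Zj}
\end{equation}
and similarly for $\tilde Z$. A term of $\Wc^4$ with spin weight $\pm2$ has order at least 6. Taking $j=2$, we find
\[
\Dc=C\,\eth^2\xi_2\,\eb^2\xi_2\,r^{-22}+O(r^{-23}).
\]

By (\ref{FG}) and (\ref{comp}), $G$ is proportional to the $r^{-8}$ coefficient of $3T_{mm}T_{ee}-2T_{me}^2$. Likewise $F$ is proportional to the $r^{-6}$ coefficient of $3T_{ee}\nabla_m\Phi-2T_{me}\nabla_e\Phi$. These coefficients are unchanged when the frame is rotated through $O(r^{-1})$. In the present frame they give
\begin{equation}
G\propto M\eth^2\xi_2,\qquad F\propto M\eth\chi_1,\label{FG2}
\end{equation}
with non-zero factors. So $G=0$ and $\Dc=O(r^{-23})$ are both equivalent to $\xi_2=0$. This proves (a).

\smallskip\noindent{\em 6) The higher multipoles.} Under the hypothesis of (b), Eq.~(\ref{fac}) shows that $Z$ or $\tilde Z$ is $O(r^{-10})$. Under that of (c), one of them is the zero series. Eqs.~(\ref{ernst})--(\ref{T}) involve no orientation, so we may assume it is $Z$. We treat both cases together and write $Z=0$. In case (b) every formula below is read modulo $O(r^{-7})$ in $h$ and $O(r^{-8})$ in the potentials, and hence modulo $O(r^{-10})$ in $T$.

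At order $j+3$, the $\Wc^4$ terms in (\ref{Zj}) have degree less than $j$ and cannot cancel $\eth^2\xi_j$. By induction, $\xi_H=M/r$. We now take $M/\xi$ as the radius. This is a change $x\to x+\Wc^1$, which preserves (\ref{nf}) and the harmonic parts. Then $\xi=M/r$, and the frame differs from the flat one by $\Wc^2$.

Let $K$ be the second fundamental form of the surfaces $r={\rm const}$, and put $\varsigma=K(m,m)\in\Wc^3$. Let $w=\sum w_jr^{-j-1}$ be the harmonic part of $\bar\chi$, so that $\varpi=w+\Wc^2$. Since $\nabla_m\xi=0$, we have $p_m\in\Wc^3$. With a prime for $\partial_r$, Eq.~(\ref{T}) gives
\begin{equation}
\begin{gathered}
T_{mm}=-\frac{M\varsigma}{r^2}-\frac{\varpi\,\eth^2\chi_H}{r^2}+\Wc^6,\\
T_{me}=-w\left(\frac{\eth\chi_H}r\right)'+\Wc^5,\qquad T_{ee}=\frac{2M}{r^3}+\Wc^4 .
\end{gathered}\label{Tc}
\end{equation}
Thus $Z=-\varpi\,\eth^2\chi_H/r^2+\Wc^5$. The equation for $\chi$ in (\ref{ernst}) is homogeneous, so the leading term of $\chi$ is harmonic, and $\varpi$ has the same leading term as $w$. By the product rule for symbols, the leading term of $\varpi\,\eth^2\chi_H/r^2$ has a non-zero part of weight 4, which nothing can cancel. Therefore
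\begin{equation}
w\sum_{j\ge2}\chi_jr^{-j-1}=0.\label{wchi}
\end{equation}
In case (b) this means that the product is $O(r^{-8})$. Below, $\chi$ occurs only multiplied by $w$ or its derivatives, so we may replace $\chi_H$ by $q/r+\chi_1/r^2$. Then $T_{me}=3w\,\eth\chi_1/r^4+\Wc^5$, and $Z=0$ becomes
\begin{equation}
\varsigma=-\frac{3w^2(\eth\chi_1)^2}{M^2r^3}+\Wc^4.\label{s1}
\end{equation}

\smallskip\noindent{\em 7) The electromagnetic dipole.} It remains to show that $\chi_1=0$. For this we derive a second equation for $\varsigma$ from the field equations. Write $|\nabla r|=1/(1+\nu)$ with $\nu\in\Wc^2$, and let $H={\rm tr}\,K$. Keep only the lowest weight in the deviation from flat space. The equation for $\xi$, the Codazzi equation and the trace-free Riccati equation are then
\[
H=\frac2r+\nu'-\frac{2\nu}r-2A_e,\qquad
\eb\varsigma-\frac12\eth H=rR_{me},\qquad
\varsigma'+\frac{2\varsigma}r=-\frac{\eth^2\nu}{r^2}-R_{mm}.
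\]
Apply $\eth$ to the second equation and eliminate $H$ and $\nu$. This gives
\[
2\eth\eb\varsigma+r^2\left(\varsigma'+\frac{2\varsigma}r\right)'=2r\,\eth R_{me}-r^2R_{mm}'-2\eth^2A_e+\Wc^4 .
\]
To the same accuracy, (\ref{ernst}) and (\ref{ric}) give
\begin{gather*}
A_e=-\frac{M\bar\xi}{r^2}-w\chi',\qquad R_{mm}=-\frac{2\,\eth\chi\,\eth w}{r^2},\\
rR_{me}=-\frac{M\eth\bar\xi}{r^2}-\chi'\eth w-w'\eth\chi .
\end{gather*}
On substitution the terms in $\bar\xi$, $\eth^2w$ and $\eth w'$ cancel. Since $\eth^2\chi=0$, what remains is $4\,\eth w\,(\eth\chi'-\eth\chi/r)$. Thus
\begin{equation}
2\eth\eb\varsigma+r^2\left(\varsigma'+\frac{2\varsigma}r\right)'=-\frac{12\,\eth\chi_1\,\eth w}{r^3}+\Wc^4.\label{s2}
\end{equation}

Suppose that $\chi_1=b\cdot\hat x$ with $b\ne0$. Choose a null vector $\zeta$ for which $B=b\cdot\zeta$ and $\tilde B=\bar b\cdot\zeta$ are both non-zero, and put $f_j=[w_j]$. On a term of order $k+5$ and degree $k+2$, the operator in (\ref{s2}) acts as multiplication by
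\[
(k+3)(k+6)-(k+4)(k+1)=4k+14 .
\]
Inserting (\ref{s1}) in (\ref{s2}) and taking symbols, we obtain
\begin{equation}
(2k+7)\,B\sum_{i=0}^kf_if_{k-i}=2M^2(k+1)f_{k+1},\qquad k=0,1,2.\label{rec}
\end{equation}
These equations involve $\varsigma$ only up to order 7, so they hold in case (b) as well.

We now use the fact that $\bar\chi$ was the conjugate of $\chi$ before the translation. As $b\neq0$, the series $w$ has order at most 2, and (\ref{wchi}) gives $\chi_2=\chi_3=\chi_4=0$. Hence, with $y=\bar z-z$,
\[
w=\frac{\bar q}{|x-y|}+\frac{\bar b\cdot(x-y)}{|x-y|^3}+O(r^{-6}),
\]
where $|x-y|^2=(x-y)\cdot(x-y)$. With $a=y\cdot\zeta$, the symbols are
\[
f_0=\bar q,\quad f_1=\bar qa+\tilde B,\quad f_2=\tfrac32\bar qa^2+3a\tilde B,\quad f_3=\tfrac52\bar qa^3+\tfrac{15}2a^2\tilde B .
\]
If $q=0$, Eq.~(\ref{rec}) with $k=0$ gives $\tilde B=0$, a contradiction. If $q\ne0$, it gives $B/M^2=2f_1/(7f_0^2)$. The equations with $k=1,2$ then become
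\[
f_0f_2=\tfrac97f_1^2,\qquad f_0^2f_3=\tfrac{275}{147}f_1^3 .
\]
The explicit symbols, on the other hand, satisfy
\[
f_0f_2=\tfrac32(f_1^2-\tilde B^2),\qquad f_0^2f_3=\tfrac52(f_1^3-3f_1\tilde B^2+2\tilde B^3).
\]
Comparing the values of $f_0f_2$ gives $f_1^2=7\tilde B^2$. Comparing those of $f_0^2f_3$ then gives $13f_1^3=147\tilde B^3$, so $f_1=\frac{21}{13}\tilde B$. Since $(21/13)^2\ne7$, this is again a contradiction. Hence $\chi_1=0$, and (\ref{FG2}) proves (b).

In case (c), Eq.~(\ref{wchi}) and $\chi_1=0$ give $\chi_H=q/r$. (If $w=0$, then $\chi_H=0$.) Undoing the translation, we have
\[
\xi_H=\frac M{|x-z|},\qquad\chi_H=\frac q{|x-z|}.
\]
There is a Kerr-Newman solution with the same $M$, $q$ and $z$, since ${\rm Re}\,z$ fixes its centre and ${\rm Im}\,z$ its spin. It has $\Dc=0$, so the same argument gives it the same $\xi_H$ and $\chi_H$. By Lemma 1 the two solutions agree to all orders in suitable coordinates. Their multipole moments are therefore equal, and Simon's theorem gives (c). \hfill$\Box$

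\medskip\noindent Remark 3. For the Kerr-Newman solution, the function $L$ of Theorem 1 is $-\Psi_1^0/(3\Psi_2^0)$, and $\phi_0^0=-2L\phi_1^0$. By (\ref{key}), the degree 2 part of $\Psi_0^1$ is $12|\phi_1^0|^2L^2$. This is non-zero when both charge and spin are present, and it is cancelled by the term $4\bph_1^0\Gamma$ in (\ref{def}). The relation $\phi_0^0\bph_1^0=0$ used in \cite{ZWG} also fails for this solution. The proof above does not use it.

\section{Concluding remarks}

Stationarity is not needed for an algebraically special field to have zero N-P constants. A repeated principal direction transverse to null infinity turns their integrands into $\eb$ of a smooth function, and two orders of the condition on one cut are enough. In vacuum, non-zero constants can come only from points where that direction is singular or tangent to null infinity.

In the stationary case with $M\neq0$, the single scalar $I^3-27J^2$ controls the Maxwell field as well as the metric. Decay like $r^{-23}$ is equivalent to the vanishing of the ten gravitational constants. Decay like $r^{-31}$ also removes the six electromagnetic ones, which means that the dipole moments are related as in the Kerr-Newman solution. Decay to all orders leaves only that solution, with no restriction placed on the Maxwell field beyond stationarity.

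We do not claim that the exponent 31 is optimal. We have also not decided whether alignment can be dropped for radiative fields that are exactly algebraically special.

\end{document}
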